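\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\openone}
\begin{document}

\title{The minimal size of a phase standard for quantum teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a resource two parties must share to teleport a physical state when their reference frames differ by an unknown element of a compact group $G$. For a spin-1/2 particle and a share of dimension $D$ at the receiver, the best entanglement fidelity is exactly $\cos^2[\pi/(1+\lfloor\sqrt{4D+1}\rfloor)]$. For a connected Lie group, with only finitely many elements acting trivially on states, the dimension needed for error $\epsilon$ grows as $\epsilon^{-(\dim G+\operatorname{rank}G)/4}$. Every protocol that first aligns the frames, or that uses an unentangled standard, needs dimension of order $\epsilon^{-\dim G/2}$. For non-abelian symmetries, teleportation is thus polynomially cheaper than alignment.
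\end{abstract}
\maketitle

\section{Introduction}

Teleportation \cite{bennett} delivers the coefficients of a state. To turn them back into the original physical state, Bob must know what Alice's basis vectors and phases mean. Van Enk \cite{enk} argued that the parties therefore need a shared standard, such as synchronized clocks or common axes, and he regarded it as a classical resource that comes on top of the entanglement. This suggests a procedure in two steps: align the frames, then teleport. Here we show that for every non-abelian connected symmetry group this procedure is wasteful, and we find the optimal one.

Chiribella, Giovannetti, Maccone and Perinotti \cite{cgmp} proved that for a continuous group no finite resource gives perfect teleportation. They proposed the two-step procedure for approximate teleportation and optimized its first step for clocks. Teleportation with a bounded phase reference was also studied in Ref.~\cite{svc}. Verdon and Vicary \cite{vv} gave protocols that avoid alignment, but in general these need a classical channel whose messages themselves carry an orientation.

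For general groups, the most economical method we know of gives Bob a quantum token of Alice's frame \cite{brs,brst,bisio}. The token is a program for an unknown unitary. A program for an $n$-parameter family with error $\epsilon$ takes $(n/2+o(1))\log(1/\epsilon)$ qubits \cite{yrc,hym}. Port-based teleportation \cite{ih} works without a common frame and reaches the fidelity of optimal unitary estimation \cite{yoshida}, but Bob's dimension is then exponential in $\epsilon^{-1/2}$.

We use the model of Ref.~\cite{cgmp}. The system $S$ to be teleported has dimension $d$ and carries a unitary representation $U$ of $G$ with character $\chi$. Alice and Bob share a state $\rho$ on $AB$, written in Alice's frame. Bob's share $B$ has dimension $D$ and carries a unitary representation $W$, which they may choose. If the frames differ by $g$, Bob sees the resource as $\rho_g=(\id\otimes W_g)\rho(\id\otimes W_g^\dagger)$, and the state Alice calls $\psi$ he calls $U_g\psi$.

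A protocol is a channel $\Lambda$ from $SAB$ to Bob's output $S'$ that does not depend on $g$. It is made of local operations and any number of rounds of classical communication (LOCC). Local operations and local ancillas are unrestricted. Let $F$ be the entanglement fidelity of $\Lambda(\,\cdot\otimes\rho_g)$ with $U_g$, averaged over the Haar probability measure $dg$, and call $1-F$ the error. The protocols we construct have the same fidelity for every $g$, so all optima below are also worst-case optima.

We call a degree of freedom \emph{neutral} if $G$ acts trivially on it. Neutral entanglement teleports coefficients without any frame \cite{brs03}. Unless stated otherwise, it is counted in $D$.

Write $V_\lambda$ for the irreducible representations (irreps) of $G$, with dimensions $d_\lambda$ and characters $\chi_\lambda$. Let $m_{\lambda\mu}$ be the multiplicity of $V_\lambda$ in $U\otimes V_\mu$, which equals that of $V_\mu$ in $\bar U\otimes V_\lambda$. Put $m=\max m_{\lambda\mu}$. Since $m_{\lambda\mu}d_\lambda\le dd_\mu$ and $m_{\lambda\mu}d_\mu\le dd_\lambda$, we have $m\le d$. For any single spin under $SU(2)$, and for the defining representation of $SU(d)$, $m=1$.

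Let $p_\lambda$ be the probability of finding the irrep $\lambda$ in Bob's share, and define
\begin{equation}\label{Fp}
\cF(p)=\frac1{d^2}\sum_\mu\Big(\sum_\lambda m_{\lambda\mu}\sqrt{p_\lambda}\Big)^2 .
\end{equation}
With $f=\sum_\lambda\sqrt{p_\lambda}\chi_\lambda$ and $e(g)=1-|\chi(g)|^2/d^2$, orthonormality of characters gives
\begin{equation}\label{Fint}
1-\cF(p)=\int e(g)\,|f(g)|^2\,dg .
\end{equation}
A pure resource is \emph{invariant} if its marginal on $B$ commutes with $W$. Our results are the following.

(A) Every resource and every protocol obey $F\le\cF(p)$. For every invariant pure resource, a one-way protocol attains $F=\cF(p)$. It uses one extra neutral maximally entangled pair of Schmidt rank $m$, and so nothing extra when $m=1$.

(B) For a spin-1/2 particle with $G=SU(2)$, the maximum over all resources with $\dim B\le D$ and all protocols is
\begin{equation}\label{spin}
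F_{\max}=\cos^2\frac{\pi}{L+1},\qquad L=\big\lfloor\sqrt{4D+1}\big\rfloor .
\end{equation}

(C) Let $G$ be a compact connected Lie group of dimension $n\ge1$ and rank $r$, and let $U_g$ be a scalar for only finitely many $g$. As $\epsilon\to0$, the least $D$ that allows error at most $\epsilon$ is
\begin{equation}\label{opt}
D_{\rm opt}=\Theta\big(\epsilon^{-(n+r)/4}\big).
\end{equation}
For two-step protocols, defined in item 7 below, it is
\begin{equation}\label{two}
D_{\text{two-step}}=\Theta\big(\epsilon^{-n/2}\big).
\end{equation}
The implied constants depend only on $G$ and $U$.

The expression (\ref{Fp}) is known from the estimation of group transformations \cite{bagan,cds}, and the inequality in (A) is essentially the bound of Bisio \emph{et al.} \cite{bisio}. In those works it is attained by a joint measurement on both halves of the entangled state, which must be brought to one place. The new part of (A) is that teleportation attains it while the halves stay apart. This is what leads to (B) and (C).

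\section{The size of a phase standard}

We begin with three examples that follow from (A). Items 4 and 5 prove (A), and items 6 and 7 prove (C).

\begin{enumerate}

\item {\em Spin-1/2 particles.}
Label the irreps of $SU(2)$ by $k=2j+1$. Then $m_{kl}=1$ if $|k-l|=1$, and $m_{kl}=0$ otherwise. Hence $\cF(p)=\|Mc\|^2/4$, where $c_k=\sqrt{p_k}$ and $M$ is the adjacency matrix of the half-line $1,2,3,\dots$. The values of $k$ present in $B$ sum to at most $D$.

Split these values into maximal runs $k_0,k_0+2,k_0+4,\dots$. Different runs have no neighbour in common, so an optimal $c$ can be taken on a single run. A run and its neighbours form a path with some number $L$ of vertices, and the run is one side of the bipartition of this path. The maximum of $\|Mc\|$ is therefore the top eigenvalue of the path, $2\cos[\pi/(L+1)]$.

Let the run have $h$ elements. If $k_0=1$, then $L=2h$ and the elements sum to $h^2$. If $k_0\ge2$, then $L=2h+1$ and they sum to at least $h(h+1)$, with equality for $k_0=2$. So a given $L$ is available exactly when $\lfloor L^2/4\rfloor\le D$. As squares are $0$ or $1$ modulo 4, this means $L^2\le4D+1$. Together with (A), this proves (B).

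The optimal resource is a superposition of spin-$j$ singlets with amplitudes
\[
\sqrt{p_k}=\frac{2}{\sqrt{L+1}}\sin\frac{\pi k}{L+1},\quad k=L-1,L-3,\dots
\]
Bagan, Baig and Mu\~noz-Tapia \cite{bagan} found this state for aligning frames, in a scheme where Alice ships her half to Bob. Here she keeps it. She measures the total spin $J$ of her half and the input, and erases the record of whether $j$ was $J+\frac12$ or $J-\frac12$. Bob corrects a phase, reads his two multiplets $J\pm\frac12$ as a spin $J$ coupled to a spin 1/2, and keeps the spin 1/2.

The error is asymptotic to $\pi^2/(4D)$, while item 7 shows that two-step protocols have error at least of order $D^{-2/3}$. Fidelity $0.99$ requires exactly $D=240$. The optimal port-based protocol, whose fidelity with $N$ ports is $\cos^2[\pi/(N+2)]$ \cite{ih}, needs dimension $2^{30}$ for this.

\item {\em Photon number and clocks.}
Here $G=U(1)$ and $U_\theta={\rm diag}(1,e^{i\theta})$. All irreps are one-dimensional. A run of $D$ consecutive charges gives a path with $2D+1$ vertices, so $F_{\max}=\cos^2[\pi/(2D+2)]$. This is the familiar value from optimal phase estimation \cite{bdm}, which a token already achieves. Nothing is lost by synchronizing first.

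\item {\em Finitely many orientations.}
Let $G$ be finite, and let only the identity act as a scalar. By Eq.~(\ref{Fint}), $\cF(p)=1$ exactly when $f$ vanishes away from the identity, that is, when $p_\lambda=d_\lambda^2/|G|$. Perfect teleportation therefore requires $D\ge\sum_\lambda d_\lambda$, and $D=m\sum_\lambda d_\lambda$ suffices. The aligning state of Ref.~\cite{cgmp} has dimension $|G|=\sum_\lambda d_\lambda^2$, and by item 7 no perfect two-step protocol uses less.

For example, take a spin-1 particle and frames that differ by a rotation of the icosahedron. The irreps have dimensions $1,3,3,4,5$, and $m=1$. The minimal dimension is 16, against 60 for alignment.

\item {\em General implementations: the bound.}
We prove $F\le\cF(p)$ for arbitrary channels $\Lambda$, local or not. This is a version of the argument of Ref.~\cite{bisio} that assumes no symmetry of $\rho$.

Purify $\rho$ to $\ket E$ on a space $P\supseteq AB$, and let $L_a:S\otimes P\to S'$ be Kraus operators of $\Lambda$. Define vectors $\ket{\ell_a}$ in $S'\otimes S\otimes P$ by $\langle\ell_a|i,j,v\rangle=\bra iL_a\ket{j,v}$. Put $C=\sum_a\ket{\ell_a}\bra{\ell_a}$. Trace preservation says $\Tr_{S'}C=\id$.

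Let $R_g=\bar U_g\otimes W_g$ act on $S'B$, let $\ket\Omega=\sum_j\ket{j,j}$ on $S'S$, and define a seminorm by
\[
\mathcal N(w)^2=\int\bra wR_g^\dagger CR_g\ket w\,dg .
\]
The Kraus operator $L_a$ contributes $|\bra{\ell_a}R_g\ket{\Omega,E}|^2/d^2$ to the fidelity at $g$. Thus $F=\mathcal N(\Omega\otimes E)^2/d^2$.

Write $E=\sum_\lambda\sqrt{p_\lambda}E_\lambda$, where $E_\lambda$ is a unit vector in the $\lambda$-isotypic sector of $B$. Let $Q_{\lambda\mu s}$, for $s=1,\dots,m_{\lambda\mu}$, project onto orthogonal copies of $V_\mu$ in $\bar U\otimes V_\lambda$. Put $w_{\lambda\mu s}=Q_{\lambda\mu s}(\Omega\otimes E_\lambda)$. By Schur's lemma $\Tr_{S'}Q_{\lambda\mu s}=(d_\mu/d_\lambda)\id$, so $\|w_{\lambda\mu s}\|^2=d_\mu/d_\lambda$. Again by Schur's lemma,
\[
\int R_g\ket{w_{\lambda\mu s}}\bra{w_{\lambda\mu s}}R_g^\dagger\,dg=\frac{Q_{\lambda\mu s}}{d_\mu}\otimes\tau ,
\]
where $\tau\ge0$ acts on all the other factors and has trace $d_\mu/d_\lambda$. Using $Q_{\lambda\mu s}\le\id_{S'}\otimes\id_{V_\lambda}$ and $\Tr_{S'}C=\id$, we get
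\[
\mathcal N(w_{\lambda\mu s})^2\le\frac{d_\lambda}{d_\mu}\Tr\tau=1 .
\]
Vectors belonging to different $\mu$ are orthogonal for $\mathcal N$. The triangle inequality within each $\mu$ now gives $F\le\cF(p)$.

\item {\em General implementations: the protocol.}
Let $\Phi_\lambda=d_\lambda^{-1/2}\sum_b\ket{b,b}$ in $\bar V_\lambda\otimes V_\lambda$. By Schur's lemma and the Schmidt decomposition, an invariant pure resource has the form
\[
\ket E=\sum_{\lambda,t}\sqrt{p_\lambda q_{\lambda t}}\;\Phi_\lambda\otimes\ket{\lambda,t}_A\ket{\lambda,t}_B ,
\]
where $t$ labels copies of $V_\lambda$ and $\sum_tq_{\lambda t}=1$.

Choose isometric intertwiners $I_{\lambda\mu s}:V_\lambda\to U\otimes V_\mu$, for $s=1,\dots,m_{\lambda\mu}$, with orthogonal ranges. Define maps $K_{\lambda\mu s}:U\otimes\bar V_\lambda\to\bar V_\mu$ by
\[
\bra aK_{\lambda\mu s}\ket{i,b}=\sqrt{d_\mu/d_\lambda}\;\bra bI_{\lambda\mu s}^\dagger\ket{i,a}.
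\]
These are also intertwiners. Schur's lemma and a trace give $K_{\lambda\mu s}K_{\lambda\mu's'}^\dagger=\delta_{\mu\mu'}\delta_{ss'}\id$. Since $\sum_\mu m_{\lambda\mu}d_\mu=dd_\lambda$, the maps with a fixed $\lambda$ assemble into a unitary, the Clebsch--Gordan transform. Substituting the definition gives the identity on which the protocol rests:
\begin{equation}\label{key}
K_{\lambda\mu s}(\psi\otimes\Phi_\lambda)=\frac{d_\mu}{d_\lambda}\,I_{\lambda\mu s}^\dagger(\psi\otimes\Phi_\mu).
\end{equation}
On the left, $K$ acts on the input and on Alice's half of $\Phi_\lambda$. On the right, $I^\dagger$ acts on the input and on the \emph{other} half of $\Phi_\mu$, and its output is in Bob's hands.

The protocol has four steps.

(i) Alice applies the Clebsch--Gordan transform, coherently controlled by $\lambda$. She measures $\mu$ and announces it.

(ii) She teleports the register holding $s$ with the neutral pair. This step is absent if $m=1$.

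(iii) She measures the label $(\lambda,t)$ in a Fourier basis and announces the result, as in Refs.~\cite{svc,cgmp}. Apart from a constant factor, this multiplies each term by a known phase depending on $(\lambda,t)$. Bob holds a copy of the label and removes the phase. Then, controlled by $\lambda$, he rotates $\sum_t\sqrt{q_{\lambda t}}\ket t$ to a fixed state.

(iv) Bob applies $\sum_{\lambda,s}I_{\lambda\mu s}\bra s$, which is an isometry from the occupied subspace into $U\otimes V_\mu$. He discards $V_\mu$ and outputs the rest.

Each of Bob's operations commutes with the group action. Applying $W_g$ to his share therefore just applies $U_g$ to the output, and it suffices to compute the case $g=1$.

By Eq.~(\ref{key}), the unnormalized state for outcome $\mu$ before Bob discards $V_\mu$ is $B_\mu(\psi\otimes\Phi_\mu)$, with
\[
B_\mu=\sum_\lambda\sqrt{p_\lambda}\,\frac{d_\mu}{d_\lambda}\,P_{\lambda\mu}.
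\]
Here $P_{\lambda\mu}=\sum_sI_{\lambda\mu s}I_{\lambda\mu s}^\dagger$ is the $\lambda$-isotypic projector in $U\otimes V_\mu$. The teleportation channel thus has Kraus operators $d_\mu^{-1/2}\bra aB_\mu\ket{a'}$, where $a$ and $a'$ run over a basis of $V_\mu$. Schur's lemma gives $\Tr_SP_{\lambda\mu}=m_{\lambda\mu}(d_\lambda/d_\mu)\id$, and so
\[
\Tr_SB_\mu=\Big(\sum_\lambda m_{\lambda\mu}\sqrt{p_\lambda}\Big)\id .
\]
Finally,
\[
F=\frac1{d^2}\sum_\mu\frac{\|\Tr_SB_\mu\|_2^2}{d_\mu}=\cF(p),
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This proves (A).

Clebsch--Gordan transforms also underlie the efficient circuits for port-based teleportation \cite{gbo}. The present protocol has no ports, and it needs only one copy of each irrep.

\item {\em Continuous symmetries.}
We prove Eq.~(\ref{opt}), using Weyl's integration, character and dimension formulas \cite{btd}. Put $\kappa=(n+r)/4$.

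We first show that $e$ vanishes exactly quadratically. Its zeros form the finite set $Z$ of elements acting as scalars. If $U_{\exp X}=e^{iH}$, then for $z\in Z$,
\[
e(z\exp X)=\frac{\Tr H^2}{d}-\Big(\frac{\Tr H}{d}\Big)^2+O(|X|^3).
\]
This quadratic form is positive definite, because otherwise a one-parameter subgroup would lie in $Z$. By compactness, $e(g)$ is at least a constant times ${\rm dist}(g,Z)^2$. So the set $\{e\le t\}$ has Haar measure
\begin{equation}\label{vol}
v(t)=O(t^{n/2}).
\end{equation}
In the same way, its intersection with a maximal torus $T$ has measure $O(t^{r/2})$ in $T$.

We now bound $\int_{e\le t}|\chi_\lambda|^2dg$ in two ways. Since $|\chi_\lambda|\le d_\lambda$, it is $O(d_\lambda^2t^{n/2})$. On the other hand, by the integration formula it equals $|\mathcal W|^{-1}\int_{T\cap\{e\le t\}}|\Delta\chi_\lambda|^2$, where $\mathcal W$ is the Weyl group and $\Delta$ is the Weyl denominator. The character formula gives $|\Delta\chi_\lambda|\le|\mathcal W|$, so the integral is also $O(t^{r/2})$. The geometric mean of the two bounds is
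\begin{equation}\label{char}
\int_{e\le t}|\chi_\lambda|^2\,dg\le C_0\,d_\lambda\,t^\kappa
\end{equation}
for all $t>0$, with $C_0$ independent of $\lambda$.

Suppose a protocol has error at most $\epsilon$. By (A) and Eq.~(\ref{Fint}), $\int e|f|^2\le\epsilon$. Let $\Gamma$ be any finite set of irreps. The projection of $f$ onto the characters in $\Gamma$ has norm $\sqrt{p(\Gamma)}$, where $p(\Gamma)=\sum_{\lambda\in\Gamma}p_\lambda$. Split $f$ into its parts on $\{e\le t\}$ and on $\{e>t\}$. The second part has squared norm at most $\epsilon/t$. For the first part, use Cauchy--Schwarz and Eq.~(\ref{char}) on each coefficient. This gives
\begin{equation}\label{unc}
\sqrt{p(\Gamma)}\le\Big(C_0t^\kappa\sum_{\lambda\in\Gamma}d_\lambda\Big)^{1/2}+\Big(\frac\epsilon t\Big)^{1/2}.
\end{equation}
Take $\Gamma$ to be all the irreps in $B$, and $t=4\epsilon$. Then $D\ge(4C_0)^{-1}(4\epsilon)^{-\kappa}$, which is the lower bound.

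For the upper bound, label irreps by their highest weights. Fix a smooth function $\beta\ge0$, not identically zero, with compact support in the open positive Weyl chamber. For large $N$ put $c_\lambda=\beta(\lambda/N)/z_N$ on the weight lattice, where $z_N=\Theta(N^{r/2})$ normalizes $c$. Take $p_\lambda=c_\lambda^2$.

Let $\nu$ run over the $d$ weights of $U$, with multiplicity. When $N$ is large, $\lambda-\nu$ is dominant for every $\lambda$ in the support of $c$. The character formula then gives $\bar U\otimes V_\lambda=\bigoplus_\nu V_{\lambda-\nu}$. Hence $\cF(p)=d^{-2}\sum_\mu(\sum_\nu c_{\mu+\nu})^2$, or equivalently
\[
1-\cF(p)=\frac1{2d^2}\sum_{\nu,\nu'}\sum_\mu(c_{\mu+\nu}-c_{\mu+\nu'})^2 .
\]
There are $O(N^r)$ nonzero terms, each $O(N^{-2}z_N^{-2})$, so the error is $O(N^{-2})$.

By the dimension formula, $d_\lambda=O(N^{(n-r)/2})$ on the support, and therefore
\begin{equation}\label{sums}
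\sum_\lambda d_\lambda=O(N^{2\kappa}),\qquad\sum_\lambda d_\lambda^2=O(N^n).
\end{equation}
The protocol of item 5 uses $D\le m\sum_\lambda d_\lambda$. Choosing $N=\Theta(\epsilon^{-1/2})$ proves Eq.~(\ref{opt}).

The same coefficient governs entanglement entropy. An invariant pure resource has entropy at least $\sum_\lambda p_\lambda\log_2(d_\lambda/p_\lambda)$. For $y\ge0$, apply Eq.~(\ref{unc}) with $t=2^{y/(\kappa+1)}\epsilon$ to
\[
\Gamma=\{\lambda:\ d_\lambda/p_\lambda\le2^{-y}\epsilon^{-\kappa}\}.
\]
This set has $\sum_\Gamma d_\lambda\le2^{-y}\epsilon^{-\kappa}$, so $p(\Gamma)\le(1+\sqrt{C_0})^2\,2^{-y/(\kappa+1)}$. Integrating over $y$ shows that the entropy is at least $\kappa\log_2(1/\epsilon)-O(1)$. With the construction above, the least entanglement of an invariant pure resource is $\kappa\log_2(1/\epsilon)+O(1)$ ebits.

\item {\em Relation to frame alignment.}
We call a protocol \emph{two-step} if it has the following form. First, without touching $S$, the parties process $\rho$ by LOCC until one of them holds only a classical record. The other may keep a quantum token. Then an arbitrary channel, independent of $g$, acts on $S$, the token and the records. This second step may use unlimited neutral entanglement, which is not counted in $D$.

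The class contains all protocols that first estimate $g$ by LOCC, including those of Ref.~\cite{cgmp}. It also contains all protocols in which $\rho$ is separable and is supplemented by neutral entanglement, as in the picture of Ref.~\cite{enk}. In that case Alice's share can be replaced by a classical label of the product component.

We show that for any compact $G$, every two-step protocol obeys
\begin{equation}\label{twobound}
1-F\ge\frac12\int_0^1\big[1-Dv(t)\big]_+\,dt ,
\end{equation}
where $v(t)$ is the Haar measure of $\{e\le t\}$ and $[x]_+=\max(x,0)$. For a token prepared in advance, the resulting exponent is the programming exponent of Refs.~\cite{yrc,hym}. The point here is that entanglement and interaction in the first step do not lower it.

Decompose $\rho$ into pure states and the first step into product Kraus operators. Reveal all the indices to the second step, which can only help. Branch $x$ then leaves an unnormalized vector
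\[
\xi_x(g)=(a_x\otimes b_xW_g)\ket{E_x},\qquad\sum_x\|\xi_x(g)\|^2=1 .
\]
Continuous outcomes only turn the sum into an integral. One of $a_x$ and $b_x$ has a one-dimensional output. So there is a fixed vector $\zeta\in B$ such that the components of $\xi_x$, as functions of $g$, are either all of the form $\bra vW_g\ket\zeta$ or all of the form $\bra\zeta W_g\ket v$.

In either case they lie in a space $\mathcal L$ of dimension at most $D$ that is invariant under left or right translations. For an orthonormal basis $u_l$ of $\mathcal L$, the sum $\sum_l|u_l(g)|^2$ does not depend on the basis. It is therefore constant in $g$ and equal to $\dim\mathcal L$. Consequently
\begin{equation}\label{sup}
|u(g)|^2\le D\int|u(h)|^2dh\quad\text{for all }u\in\mathcal L .
\end{equation}

Fix a branch and drop the index $x$. Dilate the second step to an isometry $\mathcal V$ with output $S'\otimes\mathcal E$, and put
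\[
K_g=\mathcal V(\id_S\otimes\xi(g)),\qquad\phi(g)=\frac1d\Tr_S(U_g^\dagger K_g)\in\mathcal E .
\]
The branch has weight $\omega=\int\|\xi\|^2dg$ and contributes $\int\|\phi\|^2dg$ to $F$. Call the difference $\delta$. Summed over branches, the $\omega$ give 1 and the $\delta$ give $1-F$.

Define two operators from $S$-valued square-integrable functions $u$ on $G$ to $S'\otimes\mathcal E$:
\[
Xu=\int K_gu(g)\,dg,\quad Yu=\int U_gu(g)\otimes\phi(g)\,dg .
\]
Expanding the square gives
\[
\|K_g-U_g\otimes\phi(g)\|_2^2=d\big(\|\xi(g)\|^2-\|\phi(g)\|^2\big),
\]
so $\|X-Y\|_2^2=d\delta$.

The integral kernels of $X^\dagger X$ and $Y^\dagger Y$ are $\langle\xi(g)|\xi(h)\rangle\id$ and $\langle\phi(g)|\phi(h)\rangle U_g^\dagger U_h$. Let $k$ and $k'$ be the kernels of the positive square roots of the two scalar Gram operators. Then $|X|$ has kernel $k(g,h)\id$. Because pointwise multiplication by $U_g$ is unitary, $|Y|$ has kernel $k'(g,h)U_g^\dagger U_h$.

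The Araki--Yamagami inequality \cite{ay} states that $\||X|-|Y|\|_2^2\le2\|X-Y\|_2^2$ for bounded operators between Hilbert spaces. Passing to square roots in this way is close in spirit to Ref.~\cite{bk}. For any numbers $k$ and $k'$,
\[
\|k\id-k'U_g^\dagger U_h\|_2^2\ge d\,|k|^2e(g^{-1}h),
\]
as one sees by minimizing over $k'$. Hence
\begin{equation}\label{ay}
\iint e(g^{-1}h)\,|k(g,h)|^2\,dg\,dh\le2\delta .
\end{equation}

By the singular value decomposition, $k(g,h)=\sum_l\sigma_l\overline{u_l(g)}u_l(h)$, with orthonormal $u_l\in\mathcal L$ and $\sum_l\sigma_l^2=\omega$. So $|k|^2$ has total mass $\omega$, and $k(g,\cdot)\in\mathcal L$ for each $g$. By Eq.~(\ref{sup}), the mass of $|k|^2$ on the set $e(g^{-1}h)\le t$ is at most $\omega Dv(t)$. The left side of Eq.~(\ref{ay}) is therefore at least $\omega\int_0^1[1-Dv(t)]_+dt$. Summing over branches proves Eq.~(\ref{twobound}).

With Eq.~(\ref{vol}), this shows that the error is at least a constant times $D^{-2/n}$, which is the lower bound in Eq.~(\ref{two}). For a spin 1/2, $v(t)\sim4t^{3/2}/(3\pi)$, and the error is at least $(\frac3{10}-o(1))(3\pi/4D)^{2/3}$. For the finite groups of item 3, $v(t)=1/|G|$ when $t$ is small, so $F=1$ forces $D\ge|G|$.

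The matching upper bound is the known token scheme \cite{cds,bisio}. Give Bob both halves of $\sum_\lambda\sqrt{p_\lambda}\Phi_\lambda$, with the first factor of each $\Phi_\lambda$ neutral. He performs the measurement with vectors $\sum_\lambda d_\lambda(\id\otimes V_\lambda(h))\Phi_\lambda$, $h\in G$, and obtains $h$ with density $|f(h^{-1}g)|^2$. Alice teleports the coefficients through a neutral pair, and he applies $U_h$. By Eq.~(\ref{Fint}) the fidelity is $\cF(p)$, and the dimension is $\sum_\lambda d_\lambda^2$. Equation (\ref{sums}) completes the proof of (C).

\end{enumerate}

\section{Final remarks}

For a connected group, $r=n$ exactly when the group is abelian. Aligning first thus has the optimal scaling for clocks and for no non-abelian symmetry. For spatial orientation, Bob's dimension drops from $\epsilon^{-3/2}$ to $\epsilon^{-1}$. For a completely unknown basis of a $d$-level system, the exponent drops from $(d^2-1)/2$ to $(d^2+d-2)/4$. This does not contradict the programming bounds, because part of the program stays with Alice.

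The saving is in the dimension of the system that must be delivered to Bob and stored. It is not a saving in angular momentum, since the token and the entangled state use the same irreps. When $m>1$, we have determined the least dimension only to within the factor $m$.

The exponents are unchanged if the error is measured by half the diamond distance, which is at least $1-F$. Conversely, at $g=1$ both of our protocols give channels $\mathcal T$ equal to their own adjoints, so their Kraus operators can be chosen Hermitian. With $H_a$ the traceless parts of these operators, $\mathcal T(\sigma)-\sigma=-\frac12\sum_a[H_a,[H_a,\sigma]]$ and $\sum_a\Tr H_a^2=d(1-F)$. Half the diamond distance is then at most $d(1-F)$, and by covariance the same holds for every $g$.

A shared standard is necessary, as van Enk argued. For a non-abelian symmetry, however, the smallest standard is neither classical nor separate from the entanglement used to teleport. In the optimal protocol a single state plays both roles. The messages do not depend on the relative orientation, and Bob uses only invariant operations, so his frame may even drift while the protocol runs.

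\end{document}
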